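# A hidden first integral determines where active phase separation ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the conserved Swift-Hohenberg model+ show that active phase separation gives way to periodic patterns, either abruptly or continuously. In the absence of a gradient dynamics, the plateau values and the threshold have only been accessible numerically. We derive exact results along a parameter curve that joins the two cases studied so far, $\beta_3=0$ and $\beta_3=\beta_2/2$. On this curve the stationary equation has a hidden first integral, which gives the binodal in closed form and excludes all domain walls beyond an explicit value of the control parameter. For $2/7\le\beta_3/\beta_2<1/2$ we prove that walls between linearly stable plateaus exist if and only if the control parameter is below an explicit threshold. The secondary bifurcation changes from subcritical to supercritical exactly at $\beta_3=2\beta_2/7$. For the gradient case, including the parameters of the original simulations, we prove that no pattern of any amplitude undercuts phase separation before the linear threshold and that the transition is of second order.

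## 1. Introduction

Driven systems with a conserved density can organize themselves in two rather different ways. They may demix into ever larger domains, or they may select a wavelength [1]. Near its onset, demixing is captured by the Cahn-Hilliard equation, also in active matter. Further away, nonlinear gradient terms become important and in general destroy the gradient dynamics [2, 3].

Thomsen, Rapp, Bergmann and Zimmermann [4] combined such terms with a sixth-order derivative in the conserved Swift-Hohenberg model+ (CoSH+). They found numerically that phase separation ends in a secondary bifurcation. Without a gradient dynamics the transition is hysteretic and occurs far below their analytical estimate. With a gradient dynamics it appears continuous and leads to hybrid states, in which plateaus alternate with periodic patterns.

A theory of the first scenario requires the coexisting plateau values. For active theories with at most four derivatives and a positive interfacial coefficient, these follow from generalized Maxwell constructions [5], in most general form in [6]. Those constructions do not cover an interfacial coefficient that changes sign. Toffenetti et al. [7] recently derived a theory with such a sign change, Active Model B$^-$, from reaction-diffusion systems. They conclude that it has no equation of state and extract the plateau values numerically. They propose the finite-wavenumber instability of a plateau as the criterion for the end of coarsening.

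Here we show that an equation of state does exist on a curve in the parameter space of the CoSH+ model. Its algebraic origin is known from soliton theory. Fordy related the Hénon-Heiles system to stationary flows generated by the second Hamiltonian operator of the Korteweg-de Vries equation [8, 9], and the Miura map factorizes this operator [10, 11]. We take equations (11), (12) and (18) below from that framework. New are their use for active phase separation and the resulting sharp statements on domain walls and on the bifurcation.

Section 2 introduces the model and the curve. The binodal and the threshold are derived in section 3. Section 4 treats the existence of domain walls and the two transition scenarios, and section 5 the gradient case. Section 6 summarizes the results and their limits.

## 2. The model and a curve of solvable parameters

The CoSH+ model reads

$$\partial_t\psi=\partial_x^2\mu,\qquad \mu=D_6\psi''''-(D_4+\beta_2\psi)\psi''-\beta_3\psi'^2+g\psi^3-\varepsilon\psi ,\tag{1}$$

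with $\varepsilon,D_4,D_6,g>0$. As in the simulations of [4] we omit the term $\beta_1\psi^2$, and by symmetry we take $\beta_2>0$. The dynamics is of gradient type for $\beta_2=2\beta_3$. Stationary states have constant $\mu$.

A *domain wall* is a stationary solution on the line that tends to constants $\psi_-<\psi_+$ as $x\to\mp\infty$, respectively, with derivatives tending to zero. It need not be monotonic. A plateau $\psi_*$ is called *stable* if

$$D_6q^4+(D_4+\beta_2\psi_*)q^2+3g\psi_*^2-\varepsilon>0\quad\text{for all real }q.\tag{2}$$

The choice $\psi_*=-\sqrt{\varepsilon/g}$ gives the threshold estimate of [4],

$$\varepsilon_{qc}=\frac{gD_4^2}{(\beta_2-\sqrt{8gD_6})^2}.\tag{3}$$

One identity holds for every $\beta_3$. Let $\psi$ be stationary and periodic, and let $\langle\cdot\rangle$ be the average over a period. We multiply $\mu$ by $-\psi''$, use $\langle\psi'^2\psi''\rangle=0$ and complete a square. This gives

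$$\langle\omega(\psi)\psi'^2\rangle=D_6\Big\langle\Big(\psi'''-\frac{D_4+\beta_2\psi}{2D_6}\psi'\Big)^2\Big\rangle\ge0,\qquad \omega=\frac{(D_4+\beta_2\psi)^2}{4D_6}-3g\psi^2+\varepsilon.\tag{4}$$

In sections 3 and 4 we assume

$$(\beta_2-\beta_3)(\beta_2+4\beta_3)=15\,gD_6,\qquad 0\le\beta_3<\beta_2/2 ,\tag{5}$$

while $D_4$ and $\varepsilon$ remain arbitrary. We define

$$\nu=\frac{\beta_2+4\beta_3}{3(\beta_2-\beta_3)}\in\big[\tfrac13,2\big),\qquad \Psi=\frac{D_4}{\beta_2-2\beta_3},\qquad e=\frac{\varepsilon}{g\Psi^2}.\tag{6}$$

The values $\nu=1/3$, $1$ and $2$ correspond to $\beta_3/\beta_2=0$, $2/7$ and $1/2$.

We set $V=1+2\psi/(3\Psi)$ and measure $x$ in units of $[10D_6/(3\Psi(\beta_2-\beta_3))]^{1/2}$. The stationary equation becomes

$$M:=V''''-\kappa(V)V''-(3\nu-1)V'^2+M_0(V)=\text{const},\tag{7}$$

where

$$\kappa=(3\nu+4)V-5\nu,\qquad M_0=\nu(5V^3-15V^2+bV),\qquad b=15-\tfrac{20}{9}e .$$

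## 3. Phase separation and the threshold of its displacement

For $0\le j\le\sqrt5$ let

$$\nu_T(j)=\frac{4(j+1)^4}{(j+3)^2(j^2+3)},\qquad e(j)=\frac{9\,(5-j^2)^2(7j^4+30j^2+75)}{16\,(j^4+15)^2}.\tag{8}$$

The logarithmic derivative of $\nu_T$ is $\frac{4}{(j+1)(j+3)}+\frac{2(3-j)}{(j+1)(j^2+3)}>0$. Thus $\nu_T$ increases from $4/27$ through $\nu_T(1)=1$ to $2$, and we can define

$$\varepsilon_c=g\Psi^2e(j_c),\qquad \nu_T(j_c)=\nu .\tag{9}$$

**Theorem 1.** *Assume (5).*

*(a) The plateaus of every domain wall satisfy*

$$\psi_\pm=\Psi\Big(\tau\pm\sqrt{15\tau(1-\tau)}\Big),\qquad \varepsilon=g\Psi^2(15\tau-12\tau^2)\tag{10}$$

*for some $0<\tau<1$. In particular, no domain wall exists for $\varepsilon>\frac{75}{16}g\Psi^2$.*

*(b) No wall with two stable plateaus exists for $\varepsilon\ge\varepsilon_c$.*

*(c) A wall with two stable plateaus exists for all $0<\varepsilon<\min\{\varepsilon_c,\frac{63}{16}g\Psi^2\}$.*

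*For $\beta_3\ge2\beta_2/7$ the minimum in (c) is $\varepsilon_c$, so that such a wall exists if and only if $\varepsilon<\varepsilon_c$.*

We prove (a) and (b) here and (c) in section 4.1.

**The binodal.** Let

$$P(V)=\tfrac\nu2(V^3-5V^2+bV),\qquad n=P_V(V)-V'' .$$

Since $\kappa=P_{VV}+4V$ and $M_0=4VP_V-2P$, we have

$$M=-n''+4Vn-2P+V'^2,\qquad M'=-n'''+4Vn'+2V'n .\tag{11}$$

Therefore

$$K=4Vn^2+n'^2-2nn''\qquad\text{obeys}\qquad K'=2nM'.\tag{12}$$

Both $M$ and $K$ are thus constant along every stationary solution. On a plateau $K=4VP_V^2$, whose derivative with respect to $V$ is $2P_V\,dM_0/dV$. Equal values of $M$ and $K$ on two plateaus imply $\int P_V\,dM_0=0$. We integrate by parts and use $P_{VV}\propto\psi-\Psi$ to obtain

$$\int_{\psi_-}^{\psi_+}(\psi-\Psi)\,(g\psi^3-\varepsilon\psi-\mu)\,d\psi=0 .\tag{13}$$

This Maxwell construction does not depend on the wall profile.

Write $\psi_\pm=m\pm h$ and $y=\psi-m$. Equal $\mu$ on both plateaus means $\varepsilon=g(3m^2+h^2)$. Equation (13) then becomes

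$$0=\int_{-h}^h(y+m-\Psi)(y^2-h^2)(y+3m)\,dy=-\tfrac4{15}h^3\big[h^2-15m(\Psi-m)\big].$$

With $m=\tau\Psi$ this is (10). The maximum of $15\tau-12\tau^2$ is $75/16$, attained at $\tau=5/8$, which proves (a).

**Stability of the plateaus.** We have $3g\psi_\pm^2-\varepsilon=2gh(h\pm3m)$ and $\psi_+>0$. So the upper plateau is always stable, while the lower one violates (2) at $q=0$ if $\tau\ge5/8$.

For $\tau<5/8$ put $p=1-8\tau/3\in(-\frac23,1)$. Equation (10) gives $V_++V_-=(5-p)/2$ and $V_+V_-=p^2$. We define $w_+=\sqrt{V_+}$, $w_-=p/w_+$, $\sigma=w_++w_-$ and $z=w_-/w_+$. Then $V_\pm=w_\pm^2$ and

$$2\sigma^2=5+3p,\qquad w_+^2=\frac5{2+z+2z^2},\qquad e=\tfrac9{16}(1-p)(7+3p),\qquad b=\sigma^4-\sigma^2p+3p^2 .\tag{14}$$

As $\tau$ grows from $0$ to $5/8$, $e$ increases and $z$ decreases from $1$ to $-1/4$. With $j=\sqrt{1+4z}$ one finds $p=10(j^2-1)/(j^4+15)$, and $e$ is the function $e(j)$ in (8). In particular $z=0$ corresponds to $e=63/16$.

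Let $G(w)=(w-w_-)(w-w_+)$. A comparison of coefficients shows that

$$Q(w):=\tfrac\nu2\,G(w)^2\big[(w+\sigma)^2+p\big]=P(w^2)-\lambda w+Q_0,\tag{15}$$

with $\lambda=\nu\sigma^3p$ and $Q_0=\frac\nu2p^2(\sigma^2+p)$. It follows that $Q_{ww}(w)=M_{0,V}(w^2)$, where $M_{0,V}=dM_0/dV$. With $S=\sqrt{\nu(1+z)}$ we obtain

$$-\kappa(V_-)=w_+^2\big[(2-z)S^2-4z^2\big],\qquad M_{0,V}(V_-)=w_+^4(1-z)^2j^2S^2 .\tag{16}$$

The lower plateau is stable if and only if $-\kappa<2\sqrt{M_{0,V}}$, that is,

$$(2-z)S^2-2(1-z)jS-4z^2<0 .$$

The reduced discriminant is $(1-z)^2j^2+4z^2(2-z)=(1+z)^2$. The condition is therefore $S<(j+1)^2/(j+3)$, which is the same as $\nu<\nu_T(j)$, or $\varepsilon<\varepsilon_c$. This proves (b).

For $\beta_3=0$ one finds $j_c\approx0.292$ and $\varepsilon_c\approx4.68\,g\Psi^2$, whereas (3) gives $13.7\,g\Psi^2$. The shift of the binodal alone lowers the threshold to about a third of the estimate.

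## 4. Domain walls and the two transition scenarios

Although the dynamics has no gradient form, the stationary states can be obtained from a functional of an auxiliary field $w$. We set

$$V=w'+w^2,\qquad \mathcal L_\nu=\tfrac12V'^2+P(V)-\lambda w+Q_0 .\tag{17}$$

The Euler-Lagrange equation of $\mathcal L_\nu$ is $2wn-n'=\lambda$. Direct differentiation gives

$$M'=(\partial_x+2w)\,\partial_x(2wn-n').\tag{18}$$

Every critical point $w$ therefore yields a solution $V$ of (7), and this solution has $K=\lambda^2$. Up to total derivatives, indicated by $\cong$, we have

$$2\mathcal L_\nu\cong w''^2-\alpha w'^3+\kappa(w^2)\,w'^2+2Q(w),\qquad\alpha=2-\nu .\tag{19}$$

### 4.1. Existence of domain walls up to the threshold

The range of Theorem 1(c) is $0<z<1$ together with $\nu<\nu_T$, where $\nu_T=\nu_T(j)\in(1,2)$. We fix such a $z$, so that $p>0$. We will show that there is $c>0$ such that

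$$\langle\mathcal L_\nu\rangle\ge c\,\big\langle w''^2+w'^2+\operatorname{dist}(w,\{w_-,w_+\})^2\big\rangle\tag{20}$$

for all periodic $w$ of any period. By Appendix B, (20) implies that a minimizer connects $w_-$ to $w_+$. The corresponding $V$ is the required wall, and its plateaus are stable by section 3.

At fixed $z$, the expression $2\mathcal L_\nu/\nu$ is the sum of $V'^2/\nu$ and terms that do not depend on $\nu$. It is thus affine in $1/\nu$, and it suffices to examine two extreme values of $\nu$.

**Small $\nu$.** Let $R=w''+ww'-(w+\sigma)G(w)$. Expanding $R^2$ and using $2\sigma^2=5+3p$ gives

$$2\mathcal L_\nu/\nu\cong(1/\nu-1)V'^2+R^2+p\,(w'^2+G^2).\tag{21}$$

Moreover $(V'-R)^2\cong w^2w'^2+(w+\sigma)^2G^2$. Hence $\langle V'^2+R^2\rangle$ controls $\langle w^2w'^2\rangle$, and with it $\langle w''^2\rangle$. This proves (20) for $\nu<1$, in particular for $\nu=1/4$.

**The marginal value.** We claim that

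$$\langle\mathcal L_{\nu_T}\rangle\ge0\quad\text{for all periodic }w.\tag{22}$$

Since $1/\nu_T<1/\nu<4$, inequality (20) then follows by convex combination.

Set $\nu=\nu_T$ and fix the period. We have $-\alpha w'^3\cong2\alpha ww'w''\ge-\frac12w''^2-2\alpha^2w^2w'^2$ and $0<\alpha<1$. Therefore

$$\langle2\mathcal L_\nu\rangle\ge\langle\tfrac12w''^2-5\nu w'^2+2Q\rangle .$$

Because $Q$ grows like $w^6$, the right side is coercive in $H^2$. So a smooth minimizer exists, and it suffices to prove (22) for it. By (18) and (4), this minimizer obeys

$$\langle\omega(V)V'^2\rangle\ge0,\qquad \omega=\tfrac14\kappa^2-M_{0,V},\qquad\omega(V_-)=0 .\tag{23}$$

For any positive periodic function $\phi$ we have $\langle\phi V+\phi'w-\phi w^2\rangle=0$. Adding this to $\langle\lambda w\rangle$ and maximizing pointwise over $w$ gives

$$\langle\lambda w\rangle\le\Big\langle\phi V+\frac{\lambda^2+\phi'^2}{4\phi}\Big\rangle .\tag{24}$$

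We choose $\phi$ as a function of $V$ through a parameter $X>0$:

$$V=\frac{(X-1)(pX+\sigma^2)}{X},\qquad \phi=\frac{\nu\sigma^6}{2X^2(pX+\sigma^2)} .$$

The map $X\mapsto V$ is an increasing bijection onto $\mathbb R$. This choice gives $\phi V+\lambda^2/(4\phi)=P(V)+Q_0$. Indeed, by (14), both sides equal $\frac\nu2(Y^3+\sigma^2Y^2+3p\sigma^2Y+2p\sigma^4)$ with $Y=pX-\sigma^2/X$.

All terms without derivatives now cancel between (17) and (24). With $\eta=p/\sigma^2$ we are left with

$$\langle2\mathcal L_\nu\rangle\ge\langle A(V)V'^2\rangle,\qquad A=1-\nu\Theta,\qquad\Theta=\frac{(1+\frac32\eta X)^2}{(1+\eta X)^3(1+\eta X^2)^2}.\tag{25}$$

The lower plateau corresponds to $X_-=(j^2+3)/(2j+2)$. There $\eta X_-=2(j-1)/(j^2+3)$ and $\eta X_-^2=(j-1)/(j+1)$, so that $\Theta=1/\nu_T$. Hence $A$ vanishes at the same point as $\omega$.

Appendix A shows that $A\ge c_1\omega$ on the whole real line, with a constant $c_1>0$. Equations (23) and (25) then give (22). This completes the proof of Theorem 1.

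### 4.2. Direction of the secondary bifurcation

A periodic pattern can be joined to the upper plateau in a stationary hybrid state only if both have the same $M$ and $K$. The following result determines on which side of the threshold such patterns bifurcate.

**Theorem 2.** *Assume (5) and $\beta_3\ne2\beta_2/7$. At $\varepsilon_c$ a branch of stationary periodic solutions with the critical wavenumber bifurcates from the lower plateau. Each of them shares $M$ and $K$ with an upper plateau, and its amplitude is asymptotically proportional to $|\varepsilon-\varepsilon_c|^{1/2}$. The branch lies at $\varepsilon<\varepsilon_c$ if $\beta_3<2\beta_2/7$, and at $\varepsilon>\varepsilon_c$ if $\beta_3>2\beta_2/7$.*

Let $k^2=-\kappa(V_-)/2$ at threshold. We write

$$w=w_-+B\cos kx+y_0+a_2\cos2kx+b_2\sin2kx+\dots$$

The linearized operator has the symbol $(q^2-k^2)^2$, so the Lyapunov-Schmidt reduction applies. By translation invariance the reduced functional depends only on $B^2$:

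$$\langle\mathcal L_\nu\rangle=\tfrac14\Delta(\varepsilon)B^2+\Gamma B^4+\dots,\qquad\Delta=k^4+\kappa(V_-)k^2+M_{0,V}(V_-).$$

By section 3, $\Delta$ changes from positive to negative at $\varepsilon_c$ with nonzero slope. The branch therefore satisfies $B^2\simeq-\Delta/(8\Gamma)$. Appendix C shows that $\Gamma<0$ for $\nu<1$ and $\Gamma>0$ for $\nu>1$.

It remains to match $M$. For critical points, (11) takes the form $M=2(V'^2+w'n-\mathcal L_\nu+Q_0)$, and $M=2Q_0$ on both plateaus. Along the branch $\langle\mathcal L_\nu\rangle=O(B^4)$ and

$$\langle V'^2+w'n\rangle=\tfrac12k^2B^2\,[2k^2+\kappa(V_-)]+O(B^4)=O(B^4).$$

A change of $\lambda$ alters the difference of $M$ between the two plateaus at the rate $2(w_+-w_-)\neq0$. By the implicit function theorem, a correction of $\lambda$ of order $B^4$ matches $M$ exactly. It keeps $K=\lambda^2$ common to both states and does not affect the leading order. This proves Theorem 2.

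The dividing case $\beta_3=2\beta_2/7$ can be solved directly. Here $\varepsilon_c=35D_4^2/(16D_6)$, and at threshold (21) reduces to $2\mathcal L_1\cong R^2$. Every solution of

$$w''+ww'+w\big(\tfrac52-w^2\big)=0$$

is then a critical point. This equation is reversible under $(x,w)\to(-x,-w)$ and has a center at $w=0$. A whole family of periodic patterns thus exists exactly at $\varepsilon_c$.

## 5. Continuous transition to hybrid states

We now drop (5) and take $\beta_2=2\beta_3$. The dynamics decreases the free energy

$$\mathcal F=\int_0^L\Big[\frac{(g\psi^2-\varepsilon)^2}{4g}+\frac{D_4+\beta_2\psi}{2}\psi'^2+\frac{D_6}2\psi''^2\Big]dx$$

on a ring of length $L$. This is a functional of Gompper-Schick type [12]. For a constant gradient coefficient, the optimality of uniform states was studied in [13].

A phase-separated profile with two walls has $\mathcal F/L\to0$ as $L\to\infty$. The two-mode argument of [4] leaves open whether some pattern of finite amplitude has a lower energy below $\varepsilon_{qc}$. The next result excludes this. Its range contains the parameters $\beta_2=\sqrt2$, $D_6=1/6$, $g=1$ of [4].

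**Theorem 3.** *Let $\beta_2=2\beta_3$ and $8gD_6<\beta_2^2\le12gD_6$.*

*(a) For $\varepsilon\le\varepsilon_{qc}$, every periodic $\psi\in H^2$ has $\mathcal F\ge0$.*

*(b) For small $\varepsilon-\varepsilon_{qc}>0$, every periodic $\psi\in H^2$ has $\mathcal F/L\ge-C(\varepsilon-\varepsilon_{qc})^2$. Every state with $\mathcal F\le0$ has $\langle\psi'^2\rangle\le C(\varepsilon-\varepsilon_{qc})$. The constant $C$ does not depend on $L$.*

*(c) For small $\varepsilon-\varepsilon_{qc}>0$ and any fixed mean with $g\langle\psi\rangle^2<\varepsilon_{qc}$, hybrid profiles reach $\mathcal F/L\le-c(\varepsilon-\varepsilon_{qc})^2$ as $L\to\infty$, with $c>0$.*

We write $\psi=\sqrt{\varepsilon/g}\,(2v-1)$ and measure $x$ in units of $(D_6/2\varepsilon)^{1/4}$. Integration by parts gives $\mathcal F/L=4\varepsilon^2\Phi/g$, where

$$\Phi=\langle r^2\rangle+d\,I_1-\vartheta I_0,\qquad r=v''+v-v^2,\qquad I_i=\langle v^iv'^2\rangle ,\tag{26}$$

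$$d=\beta_2\sqrt{2/(gD_6)}-4\in(0,\sqrt{24}-4],\qquad\vartheta=\tfrac d2\big(1-\sqrt{\varepsilon_{qc}/\varepsilon}\big).$$

**Reduction to stationary states.** To bound $\Phi$ from below, it suffices to bound its minimum on each ball $\langle v^2\rangle\le\rho$ at fixed period, uniformly in $\rho$. This minimum is attained, because interpolation gives $|I_1|=\frac12|\langle v^2v''\rangle|\le C_{\rho,L}\|v\|_{H^2}^{5/4}$.

The minimizer solves the stationary equation with a nonnegative Lagrange multiplier, which only lowers $\omega$ in (4) by a constant. Hence

$$\big(\vartheta+\tfrac14\vartheta^2\big)I_0+\big[2-d-\tfrac12(4+d)\vartheta\big]I_1\ge\big[6-\tfrac14(4+d)^2\big]I_2\ge0 .\tag{27}$$

For $0\le\vartheta\le1/5$ the coefficient of $I_1$ lies between $1/2$ and $2$, so $I_1\ge-4\vartheta I_0$. If the minimum is negative, (26) therefore gives

$$0>\Phi\ge-5\vartheta I_0,\qquad\langle r^2\rangle\le5\vartheta I_0,\qquad d\,I_1\le\vartheta I_0 .\tag{28}$$

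For $\vartheta=0$ this is a contradiction. Since $\Phi$ is nonincreasing in $\vartheta$, part (a) follows.

**The order of the transition.** Let $\zeta(v)$ be smooth and compactly supported, with $\zeta=v$ for $|v|\le1$. Let $f(s)=s^3/(1+s^2)$. Averaging the derivative of $\zeta(v)f(v')$ gives

$$\langle\zeta_v\,v'f(v')\rangle=-\langle\zeta\, f_s(v')\,(r-v+v^2)\rangle .$$

We have $|1-\zeta_v|\le Cv^2$ and $0\le f_s\le3\min(s^2,|s|)$. Together with the Cauchy-Schwarz inequality this yields

$$N:=\Big\langle\frac{v'^4}{1+v'^2}\Big\rangle\le C(\langle r^2\rangle+I_2),\qquad I_0\le N+\sqrt N .\tag{29}$$

First take $d=1/2$. The coefficient of $I_2$ in (27) is then positive, so a minimizer with $\Phi<0$ has $I_2\le C\vartheta I_0$. For small $\vartheta$, (28) and (29) give $I_0\le C\vartheta$ and $\Phi\ge-C_0\vartheta^2$. Thus

$$\langle r^2\rangle+\tfrac12I_1\ge\vartheta'I_0-C_0\vartheta'^2\tag{30}$$

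for all periodic $v$ and all small $\vartheta'\ge0$.

Now take any admissible $d$. By (28), a minimizer with $\Phi<0$ has $\langle r^2\rangle+\frac12I_1\le C_1\vartheta I_0$. Using (30) with $\vartheta'=(C_1+1)\vartheta$ gives $I_0\le C\vartheta$, and hence $\Phi\ge-C\vartheta^2$. This lower bound holds for all periodic $v$. Applying it with $2\vartheta$ in place of $\vartheta$ shows that any $v$ with $\Phi\le0$ has $I_0\le4C\vartheta$. This proves (b).

For (c), the pattern $v=\sqrt{2\vartheta/3}\,\cos x$ has $\Phi=-\vartheta^2/6$. We place it on the fraction $1-\langle v\rangle$ of the ring and set $v=1$ on the rest. The two junctions contribute only $O(1/L)$, and the mean is adjusted by moving one of them.

## 6. Summary and discussion

We have determined the end of active phase separation analytically for a family of models without gradient dynamics. On the curve (5) the quantity $K$ plays the role of a pressure and gives the profile-independent binodal (10). The absence of an equation of state discussed in [7] therefore has exceptions, even when the interfacial coefficient changes sign. The required multiplier $n$ contains a second derivative of the field, unlike the pseudodensities of [5, 6].

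For $2/7\le\beta_3/\beta_2<1/2$, walls between stable plateaus exist precisely up to the threshold (9). For smaller $\beta_3$, the end of their existence range lies between $\frac{63}{16}g\Psi^2$ and $\varepsilon_c$. At $\beta_3=0$ these bounds are about $3.94\,g\Psi^2$ and $4.68\,g\Psi^2$. The secondary bifurcation is subcritical on one side of $\beta_3=2\beta_2/7$ and supercritical on the other. This matches the hysteretic and the continuous scenario that were found in [4] at $\beta_3=0$ and $\beta_3=\beta_2/2$. In the gradient case, Theorem 3 establishes the continuous transition against competitors of arbitrary amplitude and shape.

Theorems 1 and 2 are restricted to the curve (5). The simulations of [4] at $\beta_3=0$ used $\beta_2^2=12gD_6$ instead of $15gD_6$, so they are not covered. Their transition lies between $5.3\,g\Psi^2$ and $5.8\,g\Psi^2$, against an estimate (3) of about $30\,g\Psi^2$. This suggests, but does not prove, that the same mechanism operates there.

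The functional (17) is not claimed to decrease under the dynamics. The dynamical stability of the walls and of the periodic patterns, including their Eckhaus band, remains open. So does the existence of walls in the remaining interval for $\beta_3<2\beta_2/7$.

## Appendix A. Comparison of the two weights

Here $0<z<1$, $\nu=\nu_T\in(1,2)$ and $\eta=z/(1+z)^2<1/4$. With $s=\eta X$ and $y=\eta X^2$, differentiation of (25) gives

$$\frac{\sigma^2}{\nu}\frac{dA}{dV}=\eta X^3\left[\frac{\frac32\eta\,(1+\frac32s)}{(1+s)^4(1+y)^3}+\frac{4(1+\frac32s)^2}{(1+s)^3(1+y)^4}\right]>0 .$$

For $y\le1/2$ we have $s^2=\eta y\le1/8$. The logarithmic derivatives of the two terms with respect to $\ln X$, including the prefactor, are then at least

$$3-\frac{3s}{1+s}-2>0\qquad\text{and}\qquad3-\frac32s^2-\frac83>0 .$$

So $A$ is increasing everywhere and convex for $V\le V_1$, where $V_1$ corresponds to $y=1/2$. With $\theta=\sqrt{\eta/2}$ and $\sigma^2=5/(2-3\eta)$ one finds

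$$\frac5{V_1}=3+\frac{3\theta-1}{1-\theta-2\theta^2}.$$

The function $\omega$ is a concave parabola, since $(3\nu+4)^2<60\nu$. Its vertex $V_\omega$ satisfies

$$\frac5{V_\omega}=3+\frac{12u}{16-u^2},\qquad u=3\nu-4\in(-1,2).$$

In particular $V_\omega>1>V_-$.

Because $X_-\ge1$ and $(1+\frac32s)^2\le(1+s)^3$, we have $\nu=1/\Theta(X_-)\ge1+2\eta$. This means $u\ge12\theta^2-1$. We now show $V_\omega\le V_1$ by comparing the two fractions.

- If $u<0$, then $\theta<1/3$. The fraction in $u$ is at least $\frac45(12\theta^2-1)$, and the fraction in $\theta$ is at most $(3\theta-1)(1+\theta)$. The difference of these bounds is $(33\theta^2-10\theta+1)/5>0$.
- If $u\ge0$ and $\theta\le1/3$, the fraction in $u$ is nonnegative and the other one is nonpositive.
- If $1/3<\theta<1/\sqrt8$, then $u>1/3$. The fraction in $u$ exceeds $1/4$, and the other one is below $1/6$.

Set $c_1=A_V(V_-)/\omega_V(V_-)>0$. For $V\le V_1$, the convex function $A$ and the concave function $c_1\omega$ have a common tangent at $V_-$, so $A\ge c_1\omega$. For $V\ge V_1$, $A$ increases and $\omega$ decreases, so the inequality persists.

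## Appendix B. From the periodic inequality to a domain wall

The argument is the direct method for fourth-order heteroclinics, in the spirit of [14]. Let $J[w]$ be the integral over $\mathbb R$ of the right side of (19). Let $E[w]$ be the integral of the bracket in (20). We minimize $J$ over $\bar w+H^2(\mathbb R)$, where $\bar w$ is a fixed smooth step from $w_-$ to $w_+$.

Cutting off the tails and continuing periodically turns (20) into two statements:

1. $J[w]\ge0$ if $w-w_+$ or $w-w_-$ belongs to $H^2(\mathbb R)$.
2. $J[w]\ge2cE[w]-C$ on the class of connections. Here $C$ is the cost of a fixed profile that returns from $w_+$ to $w_-$.

A minimizing sequence $w_i$ therefore has bounded $E$. Fix $\delta=(w_+-w_-)/4$. Each point at which $w_i$ is at least $\delta$ away from both wells contributes a fixed amount to $E$ on a surrounding unit interval. Such points are thus covered by a bounded number of intervals of bounded length.

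Along a subsequence these intervals form clusters of bounded diameter whose mutual distances diverge. Between clusters $w_i$ stays near a single well. At least one cluster has $w_-$ on its left and $w_+$ on its right, and we translate it to the origin. A further subsequence converges weakly in $H^2_{\rm loc}$ and strongly in $C^1_{\rm loc}$. The limit $w$ has finite $E$ and belongs to the class of connections.

For large $T$ and then large $i$, the data $(w_i,w_i')$ at $\pm T$ are arbitrarily close to $(w_\pm,0)$. Each of the two outer pieces of $w_i$ can be continued to the same well by a cubic polynomial on a unit interval, at arbitrarily small cost. By statement 1, the outer pieces contribute at least $-o(1)$ to $J$ as $T\to\infty$. Lower semicontinuity on $[-T,T]$ then gives $J[w]\le\inf J$.

The minimizer solves the Euler-Lagrange equation, which expresses $w''''$ as a polynomial in $w,w',w''$ that is affine in $w''$. Hence $w-\bar w$ lies in every Sobolev space, and all derivatives of $w$ tend to zero at infinity.

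## Appendix C. Sign of the Landau coefficient

We expand $\frac12\kappa(w^2)=-k^2+m_1y+m_2y^2$ and $Q=\frac12k^4y^2+Q_3y^3+Q_4y^4+\dots$ in $y=w-w_-$. At threshold

$$m_1=(10-3\alpha)w_-,\quad m_2=5-\tfrac32\alpha,\quad Q_3=-4w_-(k^2+\alpha w_-^2),\quad Q_4=(10-6\alpha)w_-^2-k^2 .$$

The terms of order $B^4$ in $\langle\mathcal L_\nu\rangle$ are

$$\begin{aligned}&\tfrac12k^4y_0^2+\tfrac94k^4(a_2^2+b_2^2)+\tfrac18(m_2k^2+3Q_4)B^4\\&\quad+B^2\big[\tfrac12(m_1k^2+3Q_3)y_0+\tfrac34(m_1k^2+Q_3)a_2+\tfrac34\alpha k^3b_2\big].\end{aligned}$$

We eliminate $y_0$, $a_2$ and $b_2$ and set $\chi=\alpha w_-^2/k^2\ge0$. The result is

$$\frac{16\Gamma}{k^2}=(1-\alpha)(4+\alpha)+\frac\chi\alpha\big[16-24\alpha-27\alpha^2-(48+168\alpha)\chi-304\chi^2\big].$$

For $\nu<1$ we have $\alpha>1$. The first term and the bracket are then both negative, so $\Gamma<0$.

For $1<\nu<2$ we have $0<\alpha<1$ and $1<j<\sqrt5$. Equations (8) and (16), with $k^4=M_{0,V}(V_-)$, give

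$$\frac\chi{1-\alpha}=\frac{(j-1)(j+3)(j^2+2j+5)}{2j\,(3j^3+13j^2+25j+23)}<\frac18 .$$

The last inequality is equivalent to $j^4+3j^3-j^2-7j<60$, which holds for $1<j<\sqrt5$.

At fixed $\alpha$, the expression for $16\Gamma/k^2$ is concave in $\chi\ge0$ and positive at $\chi=0$. At $\chi=(1-\alpha)/8$ it equals $(1-\alpha)(21+10\alpha-11\alpha^2)/(32\alpha)>0$. Hence $\Gamma>0$.

## References

[1] M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. **65**, 851 (1993).

[2] R. Wittkowski, A. Tiribocchi, J. Stenhammar, R. J. Allen, D. Marenduzzo and M. E. Cates, Nat. Commun. **5**, 4351 (2014).

[3] E. Tjhung, C. Nardini and M. E. Cates, Phys. Rev. X **8**, 031080 (2018).

[4] F. J. Thomsen, L. Rapp, F. Bergmann and W. Zimmermann, *Periodic patterns displace active phase separation*, arXiv:2103.01005 (2021).

[5] A. P. Solon, J. Stenhammar, M. E. Cates, Y. Kafri and J. Tailleur, Phys. Rev. E **97**, 020602 (2018).

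[6] S. Bureković, F. De Luca, M. E. Cates and C. Nardini, *Active Cahn-Hilliard theory for nonequilibrium phase separation*, arXiv:2601.16539 (2026).

[7] D. Toffenetti, B. Nettuno, H. Weyer and E. Frey, *Active Model B$^-$ from mass-conserving reaction-diffusion systems*, arXiv:2605.15903 (2026).

[8] A. P. Fordy, Physica D **52**, 204 (1991).

[9] S. Baker, V. Z. Enolskii and A. P. Fordy, *Integrable quartic potentials and coupled KdV equations*, arXiv:hep-th/9504087 (1995).

[10] R. M. Miura, J. Math. Phys. **9**, 1202 (1968).

[11] A. P. Fordy and J. Gibbons, J. Math. Phys. **21**, 2508 (1980).

[12] G. Gompper and M. Schick, Phys. Rev. Lett. **65**, 1116 (1990).

[13] R. Ignat and H. Zorgati, *Dimension reduction and optimality of the uniform state in a phase-field-crystal model involving a higher order functional*, arXiv:1812.09200 (2018).

[14] W. D. Kalies and R. C. A. M. VanderVorst, J. Differential Equations **131**, 209 (1996).
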